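\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm2}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\di}{d_{\mathrm{I}}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\vrp}[2]{\mathrm{VR}_p(#1;#2)}
\newcommand{\cechp}[2]{\mathrm{\check{C}}_p(#1;#2)}
\newcommand{\smb}{\bullet}
\newcommand{\eps}{\varepsilon}

\title{The Sharp Stability of Optimal Transport Based Metric Thickenings}
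\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-Vietoris--Rips and $p$-\v{C}ech metric thickenings filter the probability measures on a metric space by $\ell_p$ versions of diameter and radius.
Adams, M\'emoli, Moy, and Wang proved that, for totally bounded spaces, their persistent homology changes by at most twice the Gromov--Hausdorff distance.
We prove stability with the optimal constant, for every finite $p$, every homological degree $k$, and arbitrary metric spaces.
The Vietoris--Rips constant is always less than $2$.
For $p\ge2$ it equals $2\iint(1-\langle x,y\rangle)^{1-1/p}$, where we average over pairs of points of the unit $k$-sphere.
For $p<2$ it is the value of a discrete extremal problem, which we solve exactly for $k\le1$, and up to an error exponentially small in $k$ in general.
The \v{C}ech constant is $2^{1-1/p}$ for $k=0$, is $4/3$ for $p=k=1$, and is $2$ in all other cases.
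\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Persistent homology is useful in data analysis because it is stable: nearby metric spaces have nearby barcodes~\cite{CdSO}.
A stability theorem limits the effect of noise, and it also turns computable invariants into lower bounds for the Gromov--Hausdorff distance.
Both uses depend on the size of the constant.

Metric thickenings, introduced by Adamaszek, Adams, and Frick~\cite{AAF}, replace simplicial complexes by spaces of probability measures.
Adams, M\'emoli, Moy, and Wang~\cite{AMMW} extended this construction to the $p$-Vietoris--Rips and $p$-\v{C}ech thickenings $\vrp{X}{r}$ and $\cechp{X}{r}$, for $1\le p\le\infty$.
Their main theorem states that if $X$ and $Y$ are totally bounded, then
\begin{equation}\label{eq:old}
\di\big(H_k\circ\vrp{X}{\smb},H_k\circ\vrp{Y}{\smb}\big)\le 2\,\dGH(X,Y),
\end{equation}
and likewise for \v{C}ech thickenings.
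They observe in~\cite[Example~5.1]{AMMW} that~\eqref{eq:old} may fail to be tight when $p$ is finite.

Later work has concentrated on $p=\infty$.
There the finitely supported thickenings have the same homotopy groups as the corresponding simplicial complexes~\cite{AFV}, are weakly equivalent to them for every metric space~\cite{Gillespie}, and are homotopy equivalent to them for manifolds~\cite{AKV}.
Stability for $p=\infty$ thus reduces to the simplicial theorem of~\cite{CdSO}.
For finite $p$ we know of no improvement on~\eqref{eq:old}.
(The $\ell_p$-Vietoris--Rips complexes of~\cite{IX} are a different construction.)

We prove that for finite $p$ the constant $2$ in~\eqref{eq:old} is never optimal, we identify the optimal constant $2\kappa_{p,k}$, and we remove total boundedness.
For $p\ge2$ the answer is
\[
\kappa_{p,k}=\iint_{\Sp^k\times\Sp^k}\big(1-\langle x,y\rangle\big)^{1-1/p}\,\sigma(dx)\,\sigma(dy),
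\]
where $\sigma$ is the uniform probability measure.
For example, when $p=2$ the optimal constants in degrees $0$, $1$, and $2$ are $\sqrt2$, $4\sqrt2/\pi$, and $4\sqrt2/3$.
Below $p=2$ the triangle inequality excludes the round sphere, and the problem becomes discrete.
In degree one the extremal spaces are then regular polygons, whose number of vertices depends on $p$.
We also find all of the optimal constants for \v{C}ech thickenings.

The proof in~\cite{AMMW} bounds the homotopy type distance, which treats all degrees at once, and for that distance the constant $2$ turns out to be optimal.
A better bound must therefore use the degree.
We do so in two steps.
\begin{enumerate}
\item Only critical points of the $p$-diameter of Morse index at most $k+1$ affect $H_k$.
We build interleavings whose shift is the largest speed at which such a critical value can move when the metric is perturbed.
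\item The index is the number of negative eigenvalues of a matrix of $p$-th powers of distances.
We prove a sharp inequality for nonnegative symmetric matrices with zero diagonal and few negative eigenvalues, by showing that its extremal cases come from points on a round sphere.
\end{enumerate}
Following critical values along a path of functions is a familiar idea in persistence~\cite{CEM}.
Morse theory for $p$-thickenings was proposed in~\cite{AMMW}, and a critical point theory for the ordinary diameter was recently developed in~\cite{MW}.
The signatures of the matrices in step~2 are studied in~\cite{CFJK,KMS}.

\paragraph*{Organization.}
Section~\ref{sec:background} fixes notation and collects the results that we quote.
Section~\ref{sec:balanced} defines $\kappa_{p,k}$.
In Section~\ref{sec:stability} we state the main theorems and prove that $2\kappa_{p,k}$ is the optimal Vietoris--Rips constant.
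We evaluate it in Section~\ref{sec:values}, treat \v{C}ech thickenings in Section~\ref{sec:cech}, and list what remains open in Section~\ref{sec:conclusion}.

\section{Background}\label{sec:background}

Throughout, $1\le p<\infty$, $s:=1-1/p$, and $k\ge0$ is an integer.
Metric spaces are nonempty, and homology has coefficients in a fixed field.

\paragraph{Metric spaces and the Gromov--Hausdorff distance.}
Recall that $2\,\dGH(X,Y)$ is the infimum, over correspondences $R\subseteq X\times Y$, of $\sup|d_X(x,x')-d_Y(y,y')|$, where $(x,y)$ and $(x',y')$ range over $R$.
A metric is \emph{strict} if the triangle inequality is strict for all triples of distinct points.
For a pseudo-metric $d$ we write
\[
d[t](x,y):=d(x,y)+t\quad\text{for }x\ne y,\qquad d[t](x,x):=0.
\]
If $t>0$, then $d[t]$ is a strict metric.
If $d$ is a strict metric on a finite set, then $d[-\eps]$ is a metric for small $\eps>0$, at Gromov--Hausdorff distance at most $\eps/2$ from $d$.

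\paragraph{Metric thickenings.}
For a Radon probability measure $\alpha$ on $(X,d)$ with finite $p$-th moment, put
\[
\diam_p^d(\alpha):=\Big(\iint d(x,y)^p\,\alpha(dx)\,\alpha(dy)\Big)^{1/p},\qquad
\rad_p^d(\alpha):=\inf_{x\in X}\Big(\int d(x,y)^p\,\alpha(dy)\Big)^{1/p}.
\]
We omit $d$ when it is understood.
The thickenings are $\vrp{X}{r}:=\{\diam_p<r\}$ and $\cechp{X}{r}:=\{\rad_p<r\}$, equipped with the $p$-Wasserstein metric.
For bounded $X$ this metric induces the weak topology, so these are the spaces of~\cite{AMMW}.
Their \emph{finitely supported variants} contain only measures of finite support.
We have $\rad_p\le\diam_p$.
By Minkowski's inequality both functionals are Lipschitz in $\alpha$, and both change by at most $\eps$ if the metric changes uniformly by at most $\eps$.

\paragraph{Interleavings.}
Two persistence modules are \emph{$\delta$-interleaved} if there are natural maps in both directions, raising the scale by $\delta$, whose two composites are the structure maps.
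The infimum of such $\delta$ is $\di$.
For totally bounded spaces, the homology modules of both thickenings are Q-tame, meaning that the structure maps between distinct scales have finite rank~\cite[Section~5.2]{AMMW}.
For Q-tame modules, $\di$ is the bottleneck distance between persistence diagrams~\cite{CdSGO}.

\paragraph{Simplicial models.}
For a set $R$, let $\Delta(R)$ be the set of finitely supported probability measures on $R$, with the CW topology of the full simplex on $R$.
Every compact subset lies in a finite face.
For a pseudo-metric $d$ on $R$, put
\[
V(d;r):=\{\alpha\in\Delta(R)\mid\diam_p^d(\alpha)<r\},\qquad C(d;r):=\{\alpha\in\Delta(R)\mid\rad_p^d(\alpha)<r\}.
\]

\begin{lem}\label{lem:reduction}
Let $c>0$.
Suppose that $H_k\circ V(d;\smb)$ and $H_k\circ V(e;\smb)$ are $c\eps$-interleaved whenever $d$ and $e$ are metrics on one set with $|d-e|\le\eps$.
Then for all metric spaces $X$ and $Y$,
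\[
\di\big(H_k\circ\vrp{X}{\smb},H_k\circ\vrp{Y}{\smb}\big)\le2c\,\dGH(X,Y).
\]
The same holds for $C$ and $\mathrm{\check C}_p$, and for the finitely supported variants.
\end{lem}

\begin{proof}
First, $V(d_X;r)\to\vrp{X}{r}$ is a weak homotopy equivalence.
Indeed, the target is open in Wasserstein space, so the balls contained in it form a basis.
These balls are convex, because the $p$-th power of the Wasserstein distance is convex, and so they contract along straight lines.
The preimage of a ball is a convex subset of $\Delta(X)$, which is nonempty because finitely supported measures are dense.
A map that is a weak equivalence over each member of a basis is a weak equivalence~\cite[Theorem~6]{McCord}.

Next, let $R$ be a correspondence of distortion at most $\eps$, and let $d$ and $e$ be the pullbacks of $d_X$ and $d_Y$ to $R$.
Pushforward along the projection is a homotopy equivalence $V(d;r)\to V(d_X;r)$, natural in $r$.
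To see this, choose a section of $R\to X$ and use the linear homotopy, along which the pushforward is constant.
The same applies to $e$.
Finally, $d[\eta]$ and $e[\eta]$ are metrics that differ by at most $\eps$, and their filtrations are $\eta$-interleaved with those of $d$ and $e$.
Apply the hypothesis and let $\eta\downarrow0$.
The other cases have the same proof.
\end{proof}

For a metric $d$, let $\cS(d;r)$ be the subcomplex of $\Delta(R)$ formed by the faces contained in $C(d;r)$.
When $R$ is finite, $\cS(d;r)\hookrightarrow C(d;r)$ is a homotopy equivalence~\cite[Appendix~A.3]{AMMW}.
In general, every compact subset of either space lies in the corresponding space of a finite subset of $R$, since finitely many centers suffice.
Hence the inclusion is always an isomorphism on homology.

\paragraph{Morse theory on manifolds with corners.}
Let $h,g_1,\dots,g_l$ be smooth functions on a manifold, and let $M=\{g_1\le0,\dots,g_l\le0\}$.
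Assume that at each point of $M$ the differentials of the \emph{active} constraints, those with $g_i=0$, are linearly independent.
A point of $M$ is \emph{critical} if $dh+\sum\mu_i\,dg_i=0$ for some multipliers $\mu_i$, the sum being over the active constraints.
It is \emph{nondegenerate} if every $\mu_i$ is nonzero and the Hessian of $h+\sum\mu_ig_i$ is nonsingular on the common kernel of the active $dg_i$.
Its \emph{index} is the number of negative eigenvalues of this restricted Hessian.
It is a \emph{Kuhn--Tucker point} if every $\mu_i$ is positive.
We use the deformation and cell attachment theorems in the following homological form; see~\cite[Chapter~3]{JJT} or~\cite[Part~I]{GM}.

\begin{thm2}
Suppose that $M\cap h^{-1}[a,b]$ is compact, and that its critical points are nondegenerate and avoid the levels $a$ and $b$.
If none of them is a Kuhn--Tucker point of index $j$, then $H_j\big(M\cap h^{-1}[a,b],\,M\cap h^{-1}(a)\big)=0$.
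\end{thm2}

\paragraph{Energies on spheres.}
For a probability measure $\mu$ on the unit sphere $\Sp^k\subset\R^{k+1}$, put
\[
I_s(\mu):=\iint(1-\langle x,y\rangle)^s\,\mu(dx)\,\mu(dy),\qquad c_{p,k}:=I_s(\sigma),
\]
with the convention $0^0=0$.
For $0<s<1$, Bj\"orck's theorem~\cite{Bjorck} states that $\sigma$ is the unique maximizer of $I_s$.
We write $E_s(n,k)$ for the maximum of $I_s$ over measures with at most $n$ atoms.
Evaluating a beta integral gives
\[
c_{p,0}=2^{-1/p},\qquad
c_{p,k}=2^s\,\frac{\Gamma(k)\,\Gamma(k/2+s)}{\Gamma(k/2)\,\Gamma(k+s)}=1-\frac{p-1}{2p^2k}+O(k^{-2})\quad(k\ge1).
\]

\section{Balanced spaces}\label{sec:balanced}

On a finite metric space with distances $d_{ij}$ we identify measures with vectors and write $D:=(d_{ij}^p)$, so that $\diam_p(\alpha)^p=\alpha^\top D\alpha$.
We write $\R^Z_0$ for the space of vectors in $\R^Z$ with sum zero.

\begin{defn}
A \emph{balanced space} is a finite set $Z$ with a strict metric $d$ and a probability vector $\alpha$ of full support such that $D\alpha=\one$.
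Its \emph{index} is the number of negative eigenvalues of $D$, and its \emph{speed} is
\[
\omega:=\sum_{i\ne j}\alpha_i\alpha_j\,d_{ij}^{\,p-1}=\frac{d}{dt}\Big|_{t=0}\diam_p^{d[t]}(\alpha).
\]
We let $\kappa_{p,k}$ be the supremum of the speeds of balanced spaces of index at most $k+1$.
\end{defn}

The condition $D\alpha=\one$ makes the splitting $\R^Z=\R\alpha\oplus\R^Z_0$ orthogonal for the form $D$, and
\begin{equation}\label{eq:expand}
\diam_p(\alpha+\xi)^p=1+\xi^\top D\xi\qquad\text{for }\xi\in\R^Z_0.
\end{equation}
Thus $\alpha$ is a critical point of $\diam_p$, and the index is its Morse index.
The index is also the number of positive eigenvalues of $T:=\one\one^\top-D$, because $T\alpha=0$ and the form $T$ equals $-D$ on $\R^Z_0$.
H\"older's inequality gives
\begin{equation}\label{eq:holder}
\omega\le\Big(1-\sum_i\alpha_i^2\Big)^{1/p}\le\big(1-1/|Z|\big)^{1/p}.
\end{equation}

\begin{example}\label{ex:two}
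A symmetric $3\times3$ matrix with zero diagonal and positive off-diagonal entries has trace zero and positive determinant, so it has two negative eigenvalues.
Hence the only balanced space of index at most one has two points, with $D_{12}=2$.
This gives $\kappa_{p,0}=2^{-1/p}=c_{p,0}$.
\end{example}

\begin{example}\label{ex:sphere}
Let $\alpha$ be a finitely supported probability measure on $\Sp^k$ with barycenter $0$.
Suppose that $d(x,y):=(1-\langle x,y\rangle)^{1/p}$ is a strict metric on its support.
Then we have a balanced space of speed $I_s(\alpha)$.
Its index is at most $k+1$, since $T$ is a Gram matrix of vectors in $\R^{k+1}$.
\end{example}

\begin{lem}\label{lem:raise}
The number $\kappa_{p,k}$ is also the supremum of the speeds of balanced spaces of index exactly $k+1$.
\end{lem}

\begin{proof}
It suffices to raise the index of a balanced space by one while changing its speed arbitrarily little.
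Integrating the triangle inequality in $L^p(\alpha)$ gives $d_{ij}\le2$.
So for $\rho>1$ we may add a point $*$ at distance $\rho^{1/p}$ from all others and still have a strict metric.
Let $D'$ be the new matrix.
The vector $\delta_*-\rho\alpha$ is $D'$-orthogonal to $\R^Z$, and the form $D'$ takes the value $-\rho^2$ on it.
Hence the index rises by exactly one.
With $w=(\rho-1)/(2\rho-1)$ and $\alpha'=(1-w)\alpha+w\delta_*$ we have $D'\alpha'=(1-w)\rho\,\one$.
Rescale the metric to obtain a balanced space, and let $\rho\downarrow1$.
\end{proof}

\section{Stability}\label{sec:stability}

\subsection{Statement of the stability theorems}

\begin{thm}\label{thm:main}
Let $1\le p<\infty$ and $k\ge0$.
For any two metric spaces $X$ and $Y$,
\[
\di\big(H_k\circ\vrp{X}{\smb},H_k\circ\vrp{Y}{\smb}\big)\le2\kappa_{p,k}\,\dGH(X,Y),
\]
and the same holds for the finitely supported variants.
No smaller constant is valid, even for finite metric spaces.
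\end{thm}

\begin{thm}\label{thm:values}
Let $1\le p<\infty$ and $k\ge0$.
\begin{enumerate}
\item[(i)] We have $\kappa_{p,k}\le c_{p,k}$, with equality if and only if $p\ge2$ or $k=0$.
In particular, $\kappa_{p,k}<1$.
\item[(ii)] We have $\kappa_{p,k}\ge c_{p,k}-20\,e^{-(k+1)/64}$.
\item[(iii)] If $p<2$ and $n$ is the largest integer with $2\cos(\pi/n)<2^{p/2}$, then
\[
\kappa_{p,1}=\frac1n\sum_{j=1}^{n-1}\Big(1-\cos\frac{2\pi j}{n}\Big)^{1-1/p}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:cech}
Let $1\le p<\infty$.
Put $\check\kappa_{p,0}=2^{-1/p}$, $\check\kappa_{1,1}=2/3$, and $\check\kappa_{p,k}=1$ in all other cases.
For any two metric spaces $X$ and $Y$,
\[
\di\big(H_k\circ\cechp{X}{\smb},H_k\circ\cechp{Y}{\smb}\big)\le2\check\kappa_{p,k}\,\dGH(X,Y),
\]
and the same holds for the finitely supported variants.
No smaller constant is valid, even for finite metric spaces.
\end{thm}

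For totally bounded spaces, these are also the optimal bounds on the bottleneck distance between persistence diagrams.

\begin{remark}
The optimal constant is not continuous in $p$.
By Theorem~\ref{thm:values}(iii), $\kappa_{1,1}=2/3$, whereas $\kappa_{p,1}\to3/4$ as $p\downarrow1$.
Also, $\kappa_{p,k}\to1$ as $k\to\infty$.
The homotopy type distance dominates the interleaving distance in every degree, so the bound $2\,\dGH$ proved for it in~\cite{AMMW} cannot be improved.
\end{remark}

\subsection{The proof of stability}

Write $\kappa=\kappa_{p,k}$ and fix $\eps>0$.
Given a metric $d$ on a set $R$, we increase all distances at unit speed and the scale at speed $\kappa$.
That is, we put
\[
G(t,\alpha):=\diam_p^{d[t]}(\alpha)-\kappa t,\qquad
W(d;r):=\{(t,\alpha)\in[0,\eps]\times\Delta(R)\mid G(t,\alpha)<r\}.
\]
The slice of $W(d;r)$ at $t=0$ is $V(d;r)$, and the slice at $t=\eps$ is $V(d[\eps];r+\kappa\eps)$.

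\begin{prop}\label{prop:morse}
For $r>0$, the inclusion $V(d[\eps];r+\kappa\eps)\hookrightarrow W(d;r)$ of the last slice induces an isomorphism on $H_k$.
\end{prop}

\begin{proof}
By taking direct limits we may assume that $R$ is finite, with $|R|\ge2$.
Let $\eta_0$ be the least positive distance.
For $t>-\eta_0$, let $D(t)$ be the matrix of $p$-th powers of $d[t]$, and let $D_S(t)$ be its principal submatrix on $S\subseteq R$.
These matrices are real analytic in $t$.

\emph{Generic scales.}
Let $|S|\ge2$ and $j\notin S$, and let $D_{jS}(t)$ be the $j$-th row of $D(t)$ restricted to $S$.
As $t\to\infty$, the matrix $t^{-p}D_S(t)$ tends to the invertible matrix $\one\one^\top-I$, and so $D_{jS}(t)D_S(t)^{-1}\one\to|S|/(|S|-1)\ne1$.
By analyticity there is a finite set $\Theta\subset[0,\eps]$, containing $0$ and $\eps$, such that for all these $S$ and $j$,
\begin{equation}\label{eq:generic}
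\det D_S(t)\ne0\quad\text{and}\quad D_{jS}(t)D_S(t)^{-1}\one\ne1\qquad\text{for }t\in[0,\eps]\setminus\Theta.
\end{equation}
Call $(t,\alpha)$ \emph{stationary} if the support $S$ of $\alpha$ has at least two points and $D_S(t)\alpha=\lambda\one$ for some $\lambda$.
Then $\lambda=\alpha^\top D(t)\alpha>0$, and by the symmetry of $D_S(t)$ this number depends only on $t$ and $S$.
So $G$ takes only finitely many values at stationary points with $t\in\Theta$.
Call $r>0$ \emph{generic} if it is none of these values and is a regular value of $G$ on $(-\eta_0,\infty)\times\operatorname{int}\Delta(S)$ whenever $|S|\ge2$.
Generic scales are dense by Sard's theorem.
Every compact subset of $\{G<r\}$ lies in $\{G\le r'\}$ for a generic $r'<r$.
It therefore suffices to prove the assertion for the closed sets $\{G\le r\}$ with $r$ generic.

\emph{Critical points.}
Fix a generic $r$.
On the product of $(-\min(\eta_0,r),\infty)$ with the affine hull of $\Delta(R)$, define $M$ by the constraints
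\[
F(t,\alpha):=\alpha^\top D(t)\alpha-(r+\kappa t)^p\le0,\qquad-\alpha_j\le0\quad(j\in R).
\]
At points of $M$ where $F=0$, the measure $\alpha$ is not a vertex and $dF$ is a positive multiple of $dG$.
Since $r$ is a regular value on each face, the active constraints have independent differentials.
We apply Morse theory to $h=-t$ on $M\cap h^{-1}[-\eps,0]$, whose bottom level is the last slice.

Let $(t,\alpha)$ be a critical point in this set, and let $S$ be the support of $\alpha$.
The constraint $F$ must be active, and
\[
-dt+\mu\,dF-\sum_{j\notin S}\mu_j\,d\alpha_j=0.
\]
The $t$-component gives $\mu\,\partial_tF=1$.
Evaluating on $\R^S_0$ shows that $(t,\alpha)$ is stationary, with $D_S(t)\alpha=\lambda\one$ say, and hence $t\notin\Theta$.
Evaluating on $\delta_j-\alpha$ and using~\eqref{eq:generic} gives
\[
\mu_j=2\mu\big((D(t)\alpha)_j-\lambda\big)=2\mu\lambda\big(D_{jS}(t)D_S(t)^{-1}\one-1\big)\ne0.
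\]
The common kernel of the active differentials is $\{0\}\times\R^S_0$, and on it the Hessian is $2\mu D_S(t)$.
It is nonsingular by~\eqref{eq:generic} and the $D_S(t)$-orthogonal splitting $\R^S=\R\alpha\oplus\R^S_0$.
So the critical point is nondegenerate.

If it is a Kuhn--Tucker point, then $\mu>0$.
Its index is then the index of the balanced space $(S,\lambda^{-1/p}d[t],\alpha)$, whose metric is strict because $t>0$.
Let $\omega$ be the speed of this space.
We have $\partial_tG=\omega-\kappa$, and this is positive because $\partial_tF=1/\mu>0$.
By the definition of $\kappa$, the index is at least $k+2$.
Thus the homology of $M\cap h^{-1}[-\eps,0]$ relative to its last slice vanishes in degrees $k$ and $k+1$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:main}]
For $r>0$, define
\[
\theta_d\colon H_kV(d;r)\longrightarrow H_kW(d;r)\xleftarrow{\ \cong\ }H_kV(d[\eps];r+\kappa\eps)
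\]
using the first and last slices.
For $r\le0$ the source is zero, and we put $\theta_d=0$.
Let $\iota$ denote any map induced by an inclusion of subsets of $\Delta(R)$.
We have two properties.
\begin{enumerate}
\item[(a)] If $d\ge d'$ and $r\le r'$, then $\iota\theta_d=\theta_{d'}\iota$, because $W(d;r)\subseteq W(d';r')$.
\item[(b)] The composite $\iota\theta_d\colon H_kV(d;r)\to H_kV(d;r+\kappa\eps)$ is the structure map, because $(t,\alpha)\mapsto\alpha$ sends $W(d;r)$ into $V(d;r+\kappa\eps)$.
\end{enumerate}
Now let $|d-e|\le\eps$, so that $d[\eps]\ge e$ and $e[\eps]\ge d$.
We obtain natural maps
\[
\Phi=\iota\theta_d\colon H_kV(d;r)\to H_kV(e;r+\kappa\eps),\qquad
\Psi=\iota\theta_e\colon H_kV(e;r)\to H_kV(d;r+\kappa\eps).
\]
By (a), applied to $d[\eps]\ge e$, we have $\Psi\Phi=\iota\,\theta_{d[\eps]}\theta_d$.
The last $\iota$ comes from $d[2\eps]\ge d$, so it factors through the sublevel set of $d[\eps]$.
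Applying (b) to $d[\eps]$ and then to $d$ shows that $\Psi\Phi$ is the structure map.
By symmetry so is $\Phi\Psi$.
Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\subsection{The proof of optimality}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:main}]
Let $(Z,d,\alpha)$ be a balanced space of index $k+1$ and speed $\omega$.
By Lemma~\ref{lem:raise}, it suffices to show that the modules of $d$ and $d[-\eps]$ are at interleaving distance at least $\omega\eps-o(\eps)$ as $\eps\downarrow0$.

Choose a $D$-orthogonal splitting $\R^Z_0=N_-\oplus N_+$, with $D$ negative definite on $N_-$ and positive semidefinite on $N_+$.
Then $\dim N_-=k+1$.
Let $B$ be a small closed ball about $\alpha$ in $\alpha+N_-$, contained in the interior of $\Delta(Z)$.
By~\eqref{eq:expand}, we have $r_0:=\max_{\partial B}\diam_p^d<1$, and the projection $\alpha+\xi_-+\xi_+\mapsto\xi_-$ maps $V(d;1)$ into $N_-\setminus\{0\}$.
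Hence the cycle $\partial B$ is nonzero in $H_kV(d;r)$ for $r_0<r\le1$.
On $B$, the function $\diam_p^d$ attains its maximum only at $\alpha$.
The maximizers of $\diam_p^{d[-\eps]}$ on $B$ therefore tend to $\alpha$, and
\[
b_\eps:=\max_B\diam_p^{d[-\eps]}=1-\omega\eps+o(\eps).
\]
The cycle $\partial B$ bounds in $V(d[-\eps];b)$ for every $b>b_\eps$.

For $a<b$, let $\rho(a,b)$ and $\rho_\eps(a,b)$ be the ranks of the structure maps on $H_k$ for $d$ and $d[-\eps]$.
They are finite, and they are monotone in each variable.
The limit $\lim_{b\uparrow1}\rho(a,b)$ is a monotone integer-valued function of $a$, so it is constant on some interval $[a_1,a_2]\subset(r_0,1)$ with $a_1<a_2$.
By monotonicity, $\rho$ has a constant value $\rho_0$ on $[a_1,a_2]\times[b_1,1)$ for some $b_1\in(a_2,1)$.
Put $a=(a_1+a_2)/2$.
For small $\eps$ and $b_\eps<b<1$, consider the inclusions
\[
V(d[-\eps];a)\subseteq V(d;a+\eps)\subseteq V(d;b)\subseteq V(d[-\eps];b).
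\]
On $H_k$, the middle map has rank $\rho_0$, and the last map kills the nonzero class $[\partial B]$ in its image.
So $\rho_\eps(a,b)<\rho_0$.
If the two modules were $\delta$-interleaved with $\delta<1-b_\eps$, we could choose $b<1-\delta$ and obtain $\rho_0=\rho(a-\delta,b+\delta)\le\rho_\eps(a,b)$, a contradiction.
Thus their distance is at least $1-b_\eps$.
\end{proof}

\section{The value of the constant}\label{sec:values}

\subsection{Comparison with round spheres}

Call a matrix \emph{admissible} if it is symmetric, has nonnegative entries and zero diagonal, and has at most $k+1$ negative eigenvalues.
No triangle inequality is assumed.

\begin{prop}\label{prop:matrix}
Let $0<s<1$ and $n\ge2$.
For every admissible $n\times n$ matrix $D$ and every probability vector $\alpha$,
\[
\sum_{i,j}\alpha_i\alpha_jD_{ij}^s\le E_s(n,k)\,\Big(\sum_{i,j}\alpha_i\alpha_jD_{ij}\Big)^s.
\]
\end{prop}

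\begin{proof}
Let $J(\alpha,D)$ be the ratio $\sum\alpha_i\alpha_jD_{ij}^s/(\sum\alpha_i\alpha_jD_{ij})^s$.
We show that $J$ attains its maximum, and that a maximizer comes from points on $\Sp^k$.

The matrix $P_{ij}=\alpha_i\alpha_jD_{ij}$ is admissible.
After normalizing so that $\sum P_{ij}=1$, we have $J=\sum(\alpha_i\alpha_j)^{1-s}P_{ij}^s$.
This expression is continuous on the compact set of pairs consisting of a probability vector $\alpha$ and an admissible $P$ with total sum $1$.
So it has a maximum $J_0$, and $0<J_0\le1$ by H\"older's inequality.
At a maximizer, $P$ vanishes outside the support of $\alpha$, since otherwise we could delete those rows and columns and renormalize.
Restricting to the support, we obtain a pair $(\alpha,D)$ of size at most $n$ that maximizes $J$, with all $\alpha_i>0$ and $\alpha^\top D\alpha=1$.

Varying $\alpha$ with $P$ fixed gives $\sum_j\alpha_jD_{ij}^s=J_0$ for every $i$.
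Multiplying the $i$-th row and column of $D$ by a factor close to $1$ preserves admissibility, and the resulting first-order condition is $(D\alpha)_i=J_0^{-1}\sum_j\alpha_jD_{ij}^s$.
Hence $D\alpha=\one$.
As in Section~\ref{sec:balanced}, the matrix $T=\one\one^\top-D$ satisfies $T\alpha=0$ and has at most $k+1$ positive eigenvalues.
The spectral theorem in $L^2(\alpha)$ gives
\[
T=\sum_au_au_a^\top-\sum_lv_lv_l^\top,
\]
where the $u_a$ and $v_l$ are nonzero, orthogonal in $L^2(\alpha)$ to each other and to $\one$, and there are at most $k+1$ vectors $u_a$.

We claim that there are no vectors $v_l$.
Otherwise, put $f=v_1$ and $q=\sum\alpha_if_i^2>0$.
For $0\le\tau\le1$, define
\[
D^\tau_{ij}:=D_{ij}+\sqrt{1+\tau f_i^2}\,\sqrt{1+\tau f_j^2}-1-\tau f_if_j.
\]
This matrix has zero diagonal, and $D^\tau_{ij}\ge D_{ij}$ by the Cauchy--Schwarz inequality.
It equals a positive semidefinite matrix minus $\sum u_au_a^\top$, so it is admissible.
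Its derivative at $\tau=0$ is $B_{ij}=\frac12(f_i-f_j)^2$.
Using $\sum\alpha_if_i=0$, $T\alpha=0$, and orthogonality, we find
\[
\sum\alpha_i\alpha_jB_{ij}=q,\qquad\sum\alpha_i\alpha_jB_{ij}T_{ij}=-\sum\alpha_i\alpha_jf_if_jT_{ij}=q^2.
\]
By convexity, $x^{s-1}\ge1+(1-s)(1-x)$ for $x>0$.
Therefore
\[
\liminf_{\tau\downarrow0}\frac{(D^\tau_{ij})^s-D_{ij}^s}{\tau}\ge sB_{ij}\big(1+(1-s)T_{ij}\big).
\]
This also holds when $D_{ij}=0$, since the left side is then nonnegative, and is infinite if $B_{ij}>0$.
Summing, and using $J_0\le1$, we get
\[
\liminf_{\tau\downarrow0}\frac{\log J(\alpha,D^\tau)-\log J_0}{\tau}\ge\frac{s\big(q+(1-s)q^2\big)}{J_0}-sq>0.
\]
This contradicts maximality and proves the claim.

Thus $T$ is positive semidefinite, of rank at most $k+1$, with unit diagonal.
So $D_{ij}=1-\langle x_i,x_j\rangle$ for some $x_i\in\Sp^k$, and $J_0=I_s(\sum\alpha_i\delta_{x_i})\le E_s(n,k)$.
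\end{proof}

\begin{cor}\label{cor:sphere}
If $p>1$, then a balanced space $Z$ of index at most $k+1$ has speed at most $E_s(|Z|,k)\le c_{p,k}$.
If $p\ge2$, then $\kappa_{p,k}=c_{p,k}$.
\end{cor}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:matrix} and Bj\"orck's theorem.
Let $p\ge2$.
The Euclidean metric on a sphere is strict, and $x\mapsto x^{2/p}$ is increasing and subadditive.
Hence $(1-\langle x,y\rangle)^{1/p}=2^{-1/p}\|x-y\|^{2/p}$ is a strict metric on $\Sp^k$.
Apply Example~\ref{ex:sphere} to finitely supported, antipodally symmetric measures converging weakly to $\sigma$.
\end{proof}

\subsection{Exponents below two}

Let $1\le p<2$ and let $d$ be a strict metric.
Then $\ell:=d^{p/2}$ is also a strict metric.
For distinct points $x,y,z$, let $\angle xyz\in(0,\pi)$ be the angle at $y$ in the Euclidean triangle with the same $\ell$-distances.
Put $\theta_p:=2\arcsin(2^{p/2-1})<\pi$, so that $\cos\theta_p=1-2^{p-1}$.

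\begin{lem}\label{lem:angle}
Every angle $\angle xyz$ is less than $\theta_p$.
\end{lem}

\begin{proof}
By the law of cosines and the strict triangle inequality for $d$, it suffices to have the known inequality
\[
(a+b)^p-a^p-b^p\le(2^p-2)(ab)^{p/2}\qquad(a,b>0).
\]
It is trivial for $p=1$.
For $1<p<2$, the function $x^p$ is a positive multiple of $\int_0^\infty(e^{-\lambda x}-1+\lambda x)\lambda^{-1-p}\,d\lambda$.
So the left side is the same multiple of $\int_0^\infty(1-e^{-\lambda a})(1-e^{-\lambda b})\lambda^{-1-p}\,d\lambda$, and the Cauchy--Schwarz inequality applies.
\end{proof}

Ramsey's theorem was used to count nonpositive eigenvalues in~\cite{CFJK}.
We apply it to angles.

\begin{lem}\label{lem:ramsey}
For $p<2$, the cardinality of a balanced space of index at most $k+1$ is bounded in terms of $p$ and $k$.
\end{lem}

\begin{proof}
Put $\gamma=\cos\frac{\pi-\theta_p}2<1$ and $\delta=(1-\gamma)/(k+2)$.
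Order the points, and color each triple $x<y<z$ by the cosines of its angles at $x$ and at $z$, rounded down to multiples of $\delta$.
A sufficiently large space has a monochromatic subset $x_0<\dots<x_{k+3}$.
By Lemma~\ref{lem:angle}, one of the two outer angles of each triple exceeds $(\pi-\theta_p)/2$.
After reversing the order if necessary, there is therefore a number $\gamma_0<\gamma$ with $|\cos\angle x_ix_0x_j-\gamma_0|\le\delta$ for all $1\le i<j\le k+3$.

Put $\xi_i=(\delta_{x_i}-\delta_{x_0})/(\sqrt2\,\ell(x_0,x_i))$.
Then $-\xi_i^\top D\xi_i=1$, and $-\xi_i^\top D\xi_j=\cos\angle x_ix_0x_j$ for $i\ne j$.
If $\xi=\sum c_i\xi_i$ with $\sum c_i=0$ and $c\ne0$, then
\[
-\xi^\top D\xi\ge\big(1-\gamma_0-(k+2)\delta\big)\sum c_i^2>0.
\]
So the index is at least $k+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}(i)]
Example~\ref{ex:two} covers $k=0$, and Corollary~\ref{cor:sphere} covers $p\ge2$.
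Let $k\ge1$ and $p<2$, and let $N$ be the bound from Lemma~\ref{lem:ramsey}.
If $p>1$, then $\kappa_{p,k}\le E_s(N,k)<c_{p,k}$, by the uniqueness in Bj\"orck's theorem.
If $p=1$, then $\kappa_{1,k}\le1-1/N<1=c_{1,k}$ by~\eqref{eq:holder}.
Finally, $c_{p,k}<1$ for $p>1$ by Jensen's inequality.
\end{proof}

The lower bound uses random configurations without large angles, in the spirit of Erd\H{o}s and F\"uredi~\cite{EF}.

\begin{proof}[Proof of Theorem~\ref{thm:values}(ii)]
Put $m=k+1$.
We may assume that $e^{m/64}\ge20$, and we let $N=\lfloor e^{m/64}/5\rfloor\ge e^{m/64}/10$.
Take $N$ independent, uniformly random rotations of an equilateral triangle inscribed in a great circle of $\Sp^k$.
Let $\alpha$ be the uniform measure on their $3N$ vertices, which has barycenter $0$.

Two vertices $x,y$ of different triangles are independent and uniformly distributed.
They satisfy $|\langle x,y\rangle|\ge1/4$ with probability at most $2e^{-m/32}$, by the standard bound for spherical caps~\cite[Lemma~2.2]{Ball}.
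So with probability at least $1-9N^2e^{-m/32}\ge1/2$, we have $3/4<1-\langle x,y\rangle\le3/2$ for all distinct vertices.
On this event $1-\langle x,y\rangle$ is a strict metric, hence so is its $p$-th root, and Example~\ref{ex:sphere} gives $I_s(\alpha)\le\kappa_{p,k}$.

The random variable $c_{p,k}-I_s(\alpha)$ is nonnegative.
Its mean is at most $1/N$, since pairs from different triangles contribute $(1-1/N)c_{p,k}$ to the mean of $I_s(\alpha)$.
Therefore $\frac12(c_{p,k}-\kappa_{p,k})\le1/N$.
\end{proof}

\subsection{Degree one}

We continue to assume that $1\le p<2$.

\begin{lem}\label{lem:count}
If a balanced space of index at most $2$ has $n$ points, then $2\cos(\pi/n)<2^{p/2}$.
\end{lem}

\begin{proof}
We may assume that $n\ge4$.
Write $T_{ij}=\langle u_i,u_j\rangle-\langle v_i,v_j\rangle$ with $u_i\in\R^2$ and $v_i$ in some Euclidean space.
Put $r_i=\|u_i\|=\sqrt{1+\|v_i\|^2}$, and consider the unit vectors $a_i=(1,v_i)/r_i$ and $b_i=u_i/r_i$.
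For $0\le\tau\le1$, the matrix
\[
D^\tau_{ij}:=r_ir_j\big(1-\tau+\tau\langle a_i,a_j\rangle-\langle b_i,b_j\rangle\big)
\]
has zero diagonal and at most two negative eigenvalues, and $D^\tau_{ij}\ge D^1_{ij}=D_{ij}>0$ for $i\ne j$.
Since $D^0_{ij}=\frac12r_ir_j\|b_i-b_j\|^2$, the points $b_i\in\Sp^1$ are distinct.
Number them in cyclic order.

\emph{A reverse Ptolemy inequality.}
Let $i,j,l,m$ be in cyclic order.
The corresponding $4\times4$ submatrix of $D^\tau$ has exactly two negative eigenvalues by Example~\ref{ex:two}, so its determinant is nonnegative.
With $x^2=D^\tau_{il}D^\tau_{jm}$, $y^2=D^\tau_{ij}D^\tau_{lm}$, and $z^2=D^\tau_{im}D^\tau_{jl}$, where $x,y,z>0$, this determinant is
\[
-(x+y+z)(-x+y+z)(x-y+z)(x+y-z).
\]
So one of $x,y,z$ is at least the sum of the other two.
These three alternatives are mutually exclusive closed conditions on $\tau$, and $x=y+z$ at $\tau=0$ by Ptolemy's theorem.
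By connectedness, $x\ge y+z$ at $\tau=1$; that is,
\begin{equation}\label{eq:ptolemy}
\ell_{il}\ell_{jm}\ge\ell_{ij}\ell_{lm}+\ell_{im}\ell_{jl}.
\end{equation}

\emph{Angles are superadditive.}
Choose $0<\varphi\le\angle jil$ and $0<\psi\le\angle lim$ with $\varphi+\psi=\min(\pi,\angle jil+\angle lim)$.
Place points $J,L,M$ in the plane at distances $\ell_{ij},\ell_{il},\ell_{im}$ from the origin, with consecutive angles $\varphi$ and $\psi$.
Then $|JL|\le\ell_{jl}$ and $|LM|\le\ell_{lm}$.
The planar Ptolemy inequality and~\eqref{eq:ptolemy} give $|JM|\le\ell_{jm}$.
Hence $\varphi+\psi\le\angle jim<\pi$, and so $\angle jil+\angle lim\le\angle jim$.

The angles of the triangles $\{1,j,j+1\}$, for $2\le j\le n-1$, sum to $(n-2)\pi$.
By superadditivity, those at a given vertex $j$ sum to at most $\angle(j-1)\,j\,(j+1)$, with indices modulo $n$.
Lemma~\ref{lem:angle} now gives $(n-2)\pi<n\theta_p$, which is equivalent to the assertion.
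\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}(iii)]
Let $\alpha$ be the uniform measure on the regular $n$-gon in $\Sp^1$.
We must show that $\kappa_{p,1}=I_s(\alpha)$.

For the lower bound, we check that $\|x-y\|^{2/p}$ is a strict metric on the vertices and apply Example~\ref{ex:sphere}.
Suppose that distinct vertices $A,B,C$ violate the strict triangle inequality.
Then the convex set $\{P:|AP|^{2/p}+|BP|^{2/p}\le|AB|^{2/p}\}$ contains the triangle $ABC$.
All angles of this triangle are at least $\pi/n$, so it contains the apex of an isosceles triangle with base $AB$ and base angles $\pi/n$.
This forces $2\le(2\cos(\pi/n))^{2/p}$, contrary to the choice of $n$.

For the upper bound, Lemma~\ref{lem:count} shows that a balanced space of index at most $2$ has at most $n$ points.
If $p=1$, then $n=3$ and~\eqref{eq:holder} finishes the proof.
If $p>1$, then by Corollary~\ref{cor:sphere} it remains to show that $E_s(n,1)=I_s(\alpha)$.
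We use the linear programming bound, in the weighted form of~\cite{BBDHSS}.
The function $g(t)=2^s-(1-t)^s$ and all its derivatives are nonnegative on $[-1,1)$.
For such a function, the proof of~\cite[Theorem~1.2]{CK} provides a polynomial $h\le g$ on $[-1,1)$ that agrees with $g$ at $\cos(2\pi j/n)$ for $0<j<n$, and that has the form $h(\cos\theta)=\sum_{l<n}h_l\cos l\theta$ with all $h_l\ge0$.
By continuity, $h(1)\le g(1)$.
So for every probability measure $\mu=\sum_{i=1}^n\mu_i\delta_{x_i}$ on $\Sp^1$,
\[
2^s-I_s(\mu)\ge\sum_{i,j}\mu_i\mu_jh(\langle x_i,x_j\rangle)+\big(g(1)-h(1)\big)\sum_i\mu_i^2\ge h_0+\frac{g(1)-h(1)}n.
\]
Both inequalities are equalities for $\mu=\alpha$.
\end{proof}

\section{The $p$-\v{C}ech thickenings}\label{sec:cech}

If $|d-e|\le\eps$, then the inclusions form an $\eps$-interleaving between $C(d;\smb)$ and $C(e;\smb)$.
By Lemma~\ref{lem:reduction}, the constant $2$ is therefore valid for all metric spaces.
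To prove Theorem~\ref{thm:cech} we improve it in the two exceptional cases, and then show optimality.

\subsection{The exceptional cases}

\begin{lem}\label{lem:zero}
For $r>0$, the path components of $C(d;r)$ correspond, naturally in $d$ and $r$, to the components of the graph that joins $x$ to $y$ when $2^{-1/p}d(x,y)<r$.
\end{lem}

\begin{proof}
The space $C(d;r)$ is covered by the convex open sets $U_x=\{\alpha\mid\int d(x,z)^p\,\alpha(dz)<r^p\}$, and $\delta_x\in U_x$.
If $x$ and $y$ are adjacent, then $\frac12(\delta_x+\delta_y)\in U_x\cap U_y$.
Conversely, if $\alpha\in U_x\cap U_y$, then some $z$ in the support of $\alpha$ has $d(x,z)^p+d(y,z)^p<2r^p$, so $x$ and $y$ lie in the same component of the graph.
\end{proof}

For $p=1$, let $\cT(d;r)$ be the complex formed by the faces with at most three vertices that are contained in $V(d;r)$.
It is a subcomplex of $\cS(d;r)$, since $\rad_1\le\diam_1$.

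\begin{lem}\label{lem:triangle}
For $p=1$, the inclusion $\cT(d;r)\hookrightarrow\cS(d;r)$ induces an isomorphism on $H_1$.
\end{lem}

\begin{proof}
Rescale so that $r=1$.
On an edge $\{x,y\}$, both $\rad_1$ and $\diam_1$ have maximum $d(x,y)/2$, so the two complexes have the same $1$-skeleton.
It suffices to show that if $\{a_1,a_2,a_3\}$ lies in $\cS$ but not in $\cT$, then there is a point $b$ such that the three triangles $\{b,a_j,a_l\}$ lie in $\cT$.
Below, $\{i,j,l\}=\{1,2,3\}$.

The sides of any triangle can be written as $x+y$, $x+t$, and $y+t$, with \emph{legs} $x,y,t\ge0$.
On its face, $\diam_1(\mu)=2x\mu_1(1-\mu_1)+2y\mu_2(1-\mu_2)+2t\mu_3(1-\mu_3)$.
If one leg is zero, the maximum is half the sum of the other two.
If all legs are positive, the maximum occurs when the numbers $\frac12-\mu_i$ are inversely proportional to the legs, and it equals
\begin{equation}\label{eq:legs}
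\frac12\Big(x+y+\frac{t^2}{t+h}\Big),\qquad\text{where }\frac1h=\frac1x+\frac1y.
\end{equation}

Let $g_1,g_2,g_3$ be the legs of $\{a_1,a_2,a_3\}$, and let $L_i=g_j+g_l<2$ be its sides.
The legs are positive because the triangle is not in $\cT$.
Put $1/h_i=1/g_j+1/g_l$.
For any point $b$, put $\gamma_i(b)=\frac12(d(b,a_j)+d(b,a_l)-L_i)\ge0$, so that $d(b,a_i)=g_i+\gamma_j+\gamma_l-\gamma_i$.
Using this last formula for arbitrary $\gamma\in\R^3$, let $\Psi(\gamma)$ be the maximum of the expression for $\diam_1$ over the three faces $\{b,a_j,a_l\}$.
As a maximum of affine functions, $\Psi$ is convex.

At $\gamma=te_i$ with $0\le t\le g_i$, two of these triangles have a zero leg and give the values $L_j/2$ and $L_l/2$, which are less than $1$.
The third has legs $g_j,g_l,t$.
By~\eqref{eq:legs}, $\Psi(0)<1\le\Psi(g_ie_i)$, so there is $t_i\in(0,g_i]$ with $\Psi(t_ie_i)=1$; that is,
\[
2-L_i=\frac{t_i^2}{t_i+h_i}.
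\]
By convexity, $\Psi(\gamma)<1$ whenever $\gamma\ge0$ and $\sum\gamma_i/t_i<1$.

Let $\mu=\sum_iw_i\cdot\frac12(\delta_{a_j}+\delta_{a_l})$, where the weights $w_i$ sum to $1$ and are proportional to $1/t_i$.
Since our triangle lies in $\cS$, some $b$ satisfies $\int d(b,z)\,\mu(dz)=\sum w_i(L_i/2+\gamma_i(b))<1$.
Hence
\[
\sum_i\frac{\gamma_i(b)}{t_i}<\frac12\sum_i\frac{2-L_i}{t_i}=\frac12\sum_i\frac{t_i}{t_i+h_i}\le\frac12\sum_i\frac{g_i}{g_i+h_i}=\frac12\sum_i\frac{1/g_j+1/g_l}{1/g_1+1/g_2+1/g_3}=1.
\]
So $\Psi(\gamma(b))<1$, as required.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:cech}}

Let $|d-e|\le\eps$.
Lemma~\ref{lem:zero} gives a $2^{-1/p}\eps$-interleaving in degree zero.
For a measure $\mu$ with at most three atoms, $|\diam_1^d(\mu)-\diam_1^e(\mu)|\le\eps(1-\sum\mu_i^2)\le\frac23\eps$.
So Lemma~\ref{lem:triangle} gives a $\frac23\eps$-interleaving when $p=k=1$.
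Lemma~\ref{lem:reduction} now gives all of the upper bounds.

The space of two points at distance $1$ has a single finite bar in degree zero, with endpoints $0$ and $2^{-1/p}$.
For $p=1$, the space of three points at mutual distance $1$ has a single bar in degree one, with endpoints $1/2$ and $2/3$; see~\cite[Appendix~A.4]{AMMW}.
Comparing these spaces with their rescalings by $1-\eps$ proves optimality in the exceptional cases.

In the remaining cases $k\ge1$, and we can choose $\Lambda$ with $(k+1)/k<\Lambda<2^p$.
On the points $a_0,\dots,a_{k+1},b_0,\dots,b_{k+1}$, define $D=(d^p)$ by
\[
D(a_i,a_j)=D(b_i,b_j)=\Lambda,\qquad D(a_i,b_j)=1+\eta\quad(i\ne j),\qquad D(a_i,b_i)=1-k\eta.
\]
For small $\eta>0$ this gives a strict metric.
Let $\alpha$ and $\beta$ be the uniform measures on $F=\{a_1,\dots,a_{k+1}\}$ and $F'=\{b_1,\dots,b_{k+1}\}$.
The vector $D\alpha$ equals $1$ on $F'$ and exceeds $1$ elsewhere.
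Similarly, $D\beta$ equals $1$ on $F$ and exceeds $1$ elsewhere.

Every $\nu\in\Delta(F)$ has $\beta^\top D\nu=1$, so $(D\nu)_b\le1$ for some $b\in F'$.
Thus the maximum of $\rad_p$ on $\Delta(F)$ is $1$, attained at $\alpha$.
Next, let $z\notin F$ and let $w>0$ be small.
Since $(D\nu)_{b_j}=1+\eta-(k+1)\eta\,\nu(a_j)$ for $b_j\in F'$, we can choose $\nu=\alpha+O(w)$ in $\Delta(F)$ such that, for $\mu=(1-w)\nu+w\delta_z$, the vector $D\mu$ is constant on $F'$.
This constant is $\beta^\top D\mu=1-w+w(D\beta)_z>1$, and the other entries of $D\mu$ exceed $1$ by continuity.
So the maximum of $\rad_p$ on $\Delta(F\cup\{z\})$ exceeds $1$.

Choose $\gamma>0$ such that $\cS(d;r)$ is a fixed complex $\cS_-$ for $1-\gamma<r\le1$, and a fixed complex $\cS_+$ for $1<r<1+\gamma$.
We have shown that $F$ is a maximal face of $\cS_+$ and is not in $\cS_-$.
By symmetry, $\cS_+$ contains the boundary $\partial A$ of $A=\{a_0,\dots,a_{k+1}\}$.
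The coefficient of $F$ is a $k$-cocycle on $\cS_+$ that vanishes on $\cS_-$ but not on the cycle $\partial A$.
Hence $[\partial A]$ lies outside the image of $H_k\cS_-\to H_k\cS_+$.
Let $\rho_0$ be the rank of this map.

Now let $e=d[-\eps]$ with $\eps$ small, and put $b_\eps=1-\eps(1+\eta)^{-1/p}$.
We have $e(a_i,b_j)\le b_\eps\,d(a_i,b_j)$ for all $i$ and $j$, so $\rad_p^e\le b_\eps$ on $\partial A$.
Also, $\cS(d;r)\subseteq\cS(e;r)\subseteq\cS(d;r+\eps)$.
So for $b_\eps<r<1$ the complex $\cS(e;r)$ contains $\cS_-$ and $\partial A$, while $\cS(e;1+\gamma/2)=\cS_+$.
The structure map of $H_k\circ\cS(e;\smb)$ from $r$ to $1+\gamma/2$ thus has rank greater than $\rho_0$.
A $\delta$-interleaving with $r+\delta\le1$ would factor it through $H_k\cS_-\to H_k\cS_+$, which is impossible.
Therefore the interleaving distance is at least $\eps(1+\eta)^{-1/p}$, whereas the Gromov--Hausdorff distance is at most $\eps/2$.
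Letting $\eta\downarrow0$ completes the proof.
\qed

\section{Conclusion}\label{sec:conclusion}

For finite $p$, the stability of the $p$-Vietoris--Rips thickening is governed by how fast critical values of low index can move.
This gives the optimal constant in every degree, with no compactness assumption, and it shows that the Vietoris--Rips and \v{C}ech thickenings have different optimal constants except when $k=0$ or $p=k=1$.
We close with three questions.

\begin{enumerate}
\item What is the exact value of $\kappa_{p,k}$ when $p<2$ and $k\ge2$?
Theorem~\ref{thm:main} identifies the optimal constant in this range, and Theorem~\ref{thm:values} estimates it, but we have not found a closed form.
Is the supremum always approached by the spherical configurations of Example~\ref{ex:sphere}?
\item What are the optimal constants for the other controlled invariants of~\cite{AMMW}, such as $\mathfrak{i}_{q,p}$ with $q\ne p$?
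\item How much smaller are the optimal constants if $X$ and $Y$ are required to be geodesic spaces, or subsets of a fixed Euclidean space?
\end{enumerate}

\end{document}
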